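\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\begin{document}

\title[Nonlocal logistic equation without boundary estimates]
{The nonlocal logistic equation with harvesting: a proof without boundary estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
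Biswas and Modasiya proved existence, nonexistence and exact multiplicity results for a logistic equation with harvesting driven by a Bernstein function of the Laplacian. We give a short proof of their theorem, and of their accompanying results on the unharvested equation and its long time behaviour. The boundary regularity theory and heat kernel estimates of the original proofs are replaced by one pointwise inequality for a smooth bump function.
\end{abstract}

\keywords{Bernstein functions of the Laplacian, semipositone problems, torsion function, Hopf's lemma, anti-maximum principle, long time behaviour}
\subjclass[2020]{Primary 35R11, 35K57; Secondary 35B50, 92D25}

\maketitle

\section{\bf Introduction}

Since the work of Fisher \cite{F} and Kolmogorov--Petrovsky--Piskunov \cite{KPP}, the diffusive logistic equation has been a basic model for a population that spreads and competes for resources. If the population is also harvested, the reaction term may be negative at zero density, and the main difficulty is to show that the steady states one constructs are positive. For the Laplacian and constant yield harvesting, the steady states were analysed by Oruganti--Shi--Shivaji \cite{OSS}. Biswas--Modasiya \cite{BM} extended the analysis to density dependent harvesting and to the nonlocal operators $\Psi(-\Delta)$, where $\Psi$ is a Bernstein function.

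Positivity is obtained in \cite{BM} by comparing solutions with $V(\delta_D)$, where $\delta_D$ is the distance to the boundary and $V$ is the renewal function of a ladder height process. This requires the H\"older regularity of $u/V(\delta_D)$ up to the boundary, due to Kim--Kim--Lee--Lee \cite{KKLL}, together with the Hopf lemma, refined maximum principle and anti-maximum principle of Biswas--L\H{o}rinczi \cite{BL}. For the parabolic problem, two-sided and gradient estimates of the Dirichlet heat kernel \cite{BGR,KR} are needed as well.

In this article we prove the three theorems of \cite{BM} without these tools. We compare solutions with the torsion function $\omega=\cG1$, where $\cG$ is the Green operator, and we never need to know how fast $\omega$ decays. The upper bound $|\cG g|\le\norm{g}_\infty\,\omega$ is trivial. All lower bounds, elliptic and parabolic, come from the fact that a bump function $\eta\gneq0$ satisfies
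\begin{equation}\label{key}
M\eta-\Psi(-\Delta)\eta>0\quad\text{on }\bar D
\end{equation}
for large $M$. Moreover, if $\rho=\Psi(-\Delta)u$ is taken as the unknown, then ``$u\ge\kappa\omega$ for some $\kappa>0$'' is an open condition in the supremum norm. The implicit function theorem therefore yields both branches of solutions along with their positivity and local uniqueness.

\subsection{A brief description of $\Psi(-\Delta)$}

Let $\Psi(s)=\int_{(0,\infty)}(1-e^{-st})\,\mathfrak m(\D t)$ be a Bernstein function \cite{SSV} and let $S$ be the subordinator with Laplace exponent $\Psi$. If $B$ is an independent Brownian motion in $\Rd$ with generator $\Delta$, then $X_t=B_{S_t}$ has generator $-L$, where $L=\Psi(-\Delta)$ is given by
\begin{equation}\label{op}
Lu(x)=\frac12\int_{\Rd}\bigl(2u(x)-u(x+y)-u(x-y)\bigr)j(|y|)\,\D y,
\qquad j(r)=\int_0^\infty\frac{e^{-r^2/4t}}{(4\pi t)^{d/2}}\,\mathfrak m(\D t).
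\end{equation}
Note that $j>0$. As in \cite{BM}, we assume that for some $0<\kappa_1\le\kappa_2<1\le b_1$ and $b_2>1$,
\begin{gather}
b_1^{-1}(R/r)^{\kappa_1}\le\Psi(R)/\Psi(r)\le b_1(R/r)^{\kappa_2}\quad\text{for }1\le r\le R,\tag{A1}\label{A1}\\
j(r)\le b_2\,j(r+1)\quad\text{for }r\ge1.\tag{A2}\label{A2}
\end{gather}
Fractional Laplacians, their sums and the relativistic operators belong to this class.

\subsection{Problem and main results}

Fix a bounded $\cC^{1,1}$ domain $D\subset\Rd$. For $a>0$ and $c\ge0$ we look for continuous viscosity solutions of
\begin{equation}\label{P}
Lu=au-f(x,u)-c\,h(x,u)\ \text{ in }D,\qquad u>0\ \text{ in }D,\qquad u=0\ \text{ in }D^c.
\end{equation}
The functions $f,h:\bar D\times[0,\infty)\to[0,\infty)$ and their derivatives $f_s,h_s$ are continuous, $h$ is bounded, and with $q(x,s)=f(x,s)/s$,
\begin{equation}\tag{A3}\label{A3}
f(\cdot,0)=f_s(\cdot,0)=0,\qquad q_s>0\ \text{ for }s>0,\qquad
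\lim_{s\to\infty}\inf_Dq(\cdot,s)=\infty,\qquad h(\cdot,0)\gneq0.
\end{equation}
Here $g\gneq0$ means that $g\ge0$ and $g\not\equiv0$. Continuity of $f_s,h_s$ is understood jointly in $(x,s)$, which is how it is used in \cite{BM}.

Let $\lambda_1$ be the principal Dirichlet eigenvalue of $L$ in $D$. A solution $v$ of \eqref{P} with $c=0$ is \emph{stable} if, for $W=a-f_s(\cdot,v)$, the principal eigenvalue
\begin{equation}\label{eig}
\sup\{\lambda:\ L\psi\ge(W+\lambda)\psi\text{ in $D$ for some }0\le\psi\in\cC_b(\Rd)\text{ with $\psi>0$ in }D\}
\end{equation}
is positive. The theorems below are numbered as in \cite{BM}. The first describes the equation without harvesting.

\begin{theorem}\label{T1}
Let $c=0$. If $a\le\lambda_1$, then \eqref{P} has no solution. If $a>\lambda_1$, it has a unique solution $v_a$. This solution is stable, and it depends continuously and increasingly on $a$.
\end{theorem}

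The main result concerns $c>0$.

\begin{theorem}\label{T2}
Let $a>\lambda_1$, and assume that $h_K\coloneqq\min_{s\in[0,K]}h(\cdot,s)\gneq0$ for all $K>0$. There is $c_\circ\in(0,\infty)$ with the following properties.
\begin{itemize}
\item[(i)] For $0<c<c_\circ$, problem \eqref{P} has a maximal solution $u_1(\cdot,c)$.
\item[(ii)] For $c>c_\circ$, it has no solution.
\end{itemize}
Moreover, there is $\delta>0$ such that for each $a\in(\lambda_1,\lambda_1+\delta)$ one can find $0<\hat c<\tilde c$ for which the following hold.
\begin{itemize}
\item[(iii)] For $0<c<\tilde c$ there is a second solution $u_2(\cdot,c)\lneq u_1(\cdot,c)$, and $u_2(\cdot,c)\to0$ uniformly as $c\to0+$.
\item[(iv)] For $0<c\le\hat c$ there are no solutions besides $u_1$ and $u_2$.
\end{itemize}
\end{theorem}

\begin{remark}
The hypothesis on $h_K$ is used only to show that $c_\circ<\infty$. The constants $\tilde c,\hat c$ depend on $a$, as they do in the proof in \cite{BM}. This is unavoidable, since \eqref{cbound} below shows that $c_\circ\to0$ as $a\downarrow\lambda_1$.
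\end{remark}

For $L=-\Delta$ and $h=h(x)$ these results go back to \cite{OSS}. We keep the outline of \cite{OSS,BM}: monotone iteration \cite{Am,Sa} for the maximal solution, and the implicit function theorem with an anti-maximum principle for the small one. Working with $\cG$ in place of $L$ is also an idea from \cite{BM}.

The linear estimates we use are not new as statements. Bump functions are a familiar ingredient of nonlocal barriers; see Ros-Oton--Serra \cite{RS}, Greco--Servadei \cite{GS} and Dipierro--Soave--Valdinoci \cite{DSV}. A Hopf lemma in terms of the torsion function was proved for the fractional Laplacian by Ataei--Tavakoli \cite{AT}. Related lower bounds were obtained probabilistically by Kulczycki \cite{Ku}, Grzywny \cite{Gr} and Klimsiak--Komorowski \cite{KK}. Our point is that the required bounds follow in a few lines from \eqref{key}, and that nothing finer is needed.

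The last result concerns the terminal value problem
\begin{equation}\label{para}
(\partial_t-L)u+au-f(x,u)=0\ \text{ in }D\times[0,T),\qquad u(\cdot,T)=u_0,\qquad u=0\ \text{ in }D^c\times[0,T],
\end{equation}
where $u_0\gneq0$ is continuous and vanishes outside $D$. As in \cite{BM}, a solution is a continuous function satisfying the corresponding Duhamel formula, which is recalled in Section~\ref{S4}.

\begin{theorem}\label{T3}
Let $u_T$ be the bounded positive solution of \eqref{para}. As $T\to\infty$, the function $u_T(\cdot,0)$ converges uniformly to $v_a$ if $a>\lambda_1$, and to $0$ if $a\le\lambda_1$.
\end{theorem}

Section~\ref{S2} contains the linear theory. Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{S3}, and Theorem~\ref{T3} in Section~\ref{S4}.

\section{Preliminaries}\label{S2}

Let $\cX=\cC(\bar D)$, and let $\cC_0(D)$ consist of the functions in $\cX$ that vanish on $\partial D$, extended by zero to $\Rd$. We write $\norm\cdot$ for the supremum norm and $\ip uv=\int_Duv\,\D x$. With $\tau$ the exit time of $X$ from $D$, set
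\[
P_tg(x)=\Exp_x[g(X_t);\,t<\tau],\qquad \cG_mg=\int_0^\infty e^{-mt}P_tg\,\D t\quad(m\ge0),\qquad \cG=\cG_0,\qquad\omega=\cG1.
\]
All these functions are zero outside $D$. The operators $P_t$ form a positivity preserving semigroup, symmetric for $\ip\cdot\cdot$, with $P_t1\le1$. Hence $\cG_m$ is positivity preserving and symmetric, and $m\cG_m1\le1$. Also $\cG_m1>0$ in $D$, because $X$ has right continuous paths.

We quote two standard facts, which are also part of the setting of \cite{BM}.
\begin{itemize}
\item[(L1)] For $g\in\cX$, the function $\cG g$ belongs to $\cC_0(D)$ and is the unique viscosity solution of $Lu=g$ in $D$, $u=0$ in $D^c$. See \cite[Theorem~1.1 and Section~3]{KKLL}; we do not use the estimates proved there.
\item[(L2)] The kernel of $\lambda_1\cG-I$ is spanned by a function $\varphi_1\in\cC_0(D)$ that is positive in $D$. See \cite{BL,Gr}. We normalize $\norm{\varphi_1}=1$.
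\end{itemize}
By the resolvent identity $\cG-\cG_m=m\cG\cG_m=m\cG_m\cG$,
\begin{equation}\label{shift}
u=\cG g\quad\Longleftrightarrow\quad u=\cG_m(g+mu).
\end{equation}

Compactness follows from the usual comparison with the free process (cf.\ \cite{CZ}).

\begin{lemma}\label{Lcomp}
For every $m\ge0$, the operator $\cG_m:\cX\to\cC_0(D)$ is compact.
\end{lemma}

\begin{proof}
Since $\cG_m=\cG(I-m\cG_m)$, it suffices to show that the functions $u=\cG g$, with $g$ Borel and $|g|\le1$, are equicontinuous on $\Rd$. They satisfy $|u|\le\omega$ and $|u-P_tu|=|\int_0^tP_sg\,\D s|\le t$. Put $Q_tu(x)=\Exp_x[u(X_t)]$. As $Q_t-P_t$ preserves positivity,
\[
|u-Q_tu|\le t+(Q_t-P_t)\omega\le2t+\norm{Q_t\omega-\omega}.
\]
The right side tends to $0$ with $t$, because $\omega$ is uniformly continuous. For fixed $t>0$ we have $S_t>0$ a.s., since $\Psi$ is unbounded, so $Q_t$ is convolution with a probability density. By continuity of translations in $L^1$, the functions $Q_tu$ are equicontinuous. Hence so are the functions $u$.
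\end{proof}

We will use the following observation twice. For $p,r\in\cX$,
\begin{equation}\label{obs}
p\ge0\ \text{ and }\ r>0\text{ on }\{p=0\}\quad\Longrightarrow\quad\min_{\bar D}\,(Mp+r)>0\ \text{ for large }M.
\end{equation}
It holds because $p$ is bounded away from zero on the compact set $\{r\le0\}$. Its first application is our form of Hopf's lemma.

\begin{lemma}\label{Lhopf}
Let $0\lneq g\in\cX$. There are $\eta\in\cC_c^\infty(D)$ with $0\le\eta\le g$, and $M,\varepsilon>0$, such that
\begin{equation}\label{bump}
M\eta-L\eta\ge\varepsilon\quad\text{on }\bar D.
\end{equation}
Consequently $\cG_mg\ge\frac{\varepsilon}{M+m}\,\cG_m1>0$ in $D$ for every $m\ge0$.
\end{lemma}

\begin{proof}
Take any $\eta\in\cC_c^\infty(D)$ with $0\lneq\eta\le g$. The function $L\eta$ is continuous, and wherever $\eta(x)=0$, formula \eqref{op} gives
\[
-L\eta(x)=\int_{\Rd}\eta(x+y)j(|y|)\,\D y>0.
\]
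So \eqref{bump} follows from \eqref{obs}. By (L1) and \eqref{shift}, $\eta=\cG_m(L\eta+m\eta)$. Applying $\cG_m$ to \eqref{bump} therefore gives $\varepsilon\,\cG_m1\le(M+m)\cG_m\eta-\eta\le(M+m)\cG_mg$.
\end{proof}

Now consider the cone
\[
\cO=\{\rho\in\cX:\ \cG\rho\ge\kappa\omega\text{ for some }\kappa>0\}.
\]
It is \emph{open} in $\cX$, since $|\cG\rho-\cG\rho'|\le\norm{\rho-\rho'}\,\omega$, and it contains $\varphi_1$ by Lemma~\ref{Lhopf}. These two properties give an anti-maximum principle, by the splitting argument of Cl\'ement--Peletier \cite{CP} (see \cite{AG,Ta} for abstract versions).

\begin{lemma}\label{Lanti}
Let $0\lneq g\in\cX$. There is $\delta>0$ such that, for $a\in(\lambda_1,\lambda_1+\delta)$, the operator $a\cG-I$ is invertible on $\cX$ and $(a\cG-I)^{-1}g\in\cO$.
\end{lemma}

\begin{proof}
Write $\cX=\RR\varphi_1\oplus\cY$ with $\cY=\{y:\ip y{\varphi_1}=0\}$. By symmetry, $\cG$ preserves both summands. On the first, $a\cG-I$ is multiplication by $(a-\lambda_1)/\lambda_1$. On $\cY$, the operator $\lambda_1\cG-I$ is injective by (L2), hence invertible by the Fredholm alternative. So $a\cG-I$ has a uniformly bounded inverse on $\cY$ for $a$ near $\lambda_1$. We have $g=\alpha\varphi_1+y$ with $\alpha>0$ and $y\in\cY$. Thus, as $a\downarrow\lambda_1$,
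\[
(a-\lambda_1)(a\cG-I)^{-1}g=\alpha\lambda_1\varphi_1+(a-\lambda_1)(a\cG-I)^{-1}y\longrightarrow\alpha\lambda_1\varphi_1\in\cO.
\]
The claim follows because $\cO$ is an open cone.
\end{proof}

\section{Proof of Theorems~\ref{T1} and~\ref{T2}}\label{S3}

Put $F_c(x,s)=as-f(x,s)-c\,h(x,s)$ and $F=F_0$. We write $F_c(u)$ for the function $x\mapsto F_c(x,u(x))$, and similarly for other nonlinearities. Call $u\in\cX$ a \emph{nonnegative solution} if $0\le u=\cG F_c(u)$. By (L1), the solutions of \eqref{P} are the nonnegative solutions that are positive in $D$. Pairing with $\varphi_1$ shows that every nonnegative solution satisfies
\begin{equation}\label{test}
(a-\lambda_1)\ip u{\varphi_1}=\ip{f(u)+c\,h(u)}{\varphi_1}.
\end{equation}
A \emph{subsolution} is a function $z=\cG\rho\ge0$ with $\rho\in\cX$ and $\rho\le F_c(z)$.

From now on $K>0$ denotes a constant with $F(\cdot,K)\le0$. By \eqref{A3}, every sufficiently large constant will do. Given $K$ and $c\ge0$, choose $m>0$ so that
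\[
N(x,s)\coloneqq F_c(x,s)+ms\quad\text{satisfies}\quad N_s\ge1\ \text{ on }\bar D\times[0,K],
\]
and set $\cA u=\cG_mN(u)$. By \eqref{shift}, the nonnegative fixed points of $\cA$ are exactly the nonnegative solutions.

\begin{lemma}\label{Liter}
If $z\le K$ is a subsolution, then $\cA^nz$ and $\cA^nK$ converge uniformly to nonnegative solutions $\underline u$ and $\bar u$, and $z\le\underline u\le\bar u$.
\end{lemma}

\begin{proof}
The map $\cA$ is continuous and order preserving on $\{u\in\cX:0\le u\le K\}$, and
\[
z=\cG_m(\rho+mz)\le\cA z\le\cA K\le\cG_m(mK)\le K.
\]
So $\cA^nz$ increases, $\cA^nK$ decreases, and $\cA^nz\le\cA^nK$. By Lemma~\ref{Lcomp} both sequences converge uniformly, and their limits are fixed points.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{T1}}]
Let $c=0$ and let $u\not\equiv0$ be a nonnegative solution. Taking $K\ge\norm u$, we get $u=\cG_mN(u)\ge\cG_mu>0$ in $D$ by Lemma~\ref{Lhopf}. Then $f(u)>0$ in $D$, and \eqref{test} forces $a>\lambda_1$.

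Suppose now that $a>\lambda_1$. Since $q(\cdot,s)\to0$ uniformly as $s\to0$, the function $\varepsilon\varphi_1=\cG(\lambda_1\varepsilon\varphi_1)$ is a subsolution for all small $\varepsilon>0$. Lemma~\ref{Liter} then gives a positive solution. Uniqueness follows from the classical symmetry argument (cf.\ \cite{BO}). Given two positive solutions, take $K$ above both. If $u$ is either of them, then $u\le\bar u=\lim\cA^nK$, and the symmetry of $\cG$ gives
\[
0=\ip{F(u)}{\bar u}-\ip u{F(\bar u)}=\int_Du\,\bar u\,\bigl(q(\bar u)-q(u)\bigr)\,\D x.
\]
As $q$ is strictly increasing in $s$, we get $u=\bar u$. Thus there is exactly one positive solution $v_a$, and the only other nonnegative solution is $0$.

A subsolution for some $c\ge0$ is also a subsolution for $c=0$. Hence, by Lemma~\ref{Liter},
\begin{equation}\label{below}
z\le v_a\quad\text{for every $c\ge0$ and every subsolution $z$.}
\end{equation}
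If $b>a>\lambda_1$, then $v_a$ is a subsolution for the parameter $b$, so $v_a\le v_b$. In fact, with $\cA$ formed for $b$ and $K\ge\norm{v_b}$, we have $v_b\ge\cA v_a=v_a+(b-a)\cG_mv_a>v_a$ in $D$. If $a_n\to a>\lambda_1$, then the $v_{a_n}$ lie between two fixed positive solutions and are precompact by Lemma~\ref{Lcomp}. Every limit point is a positive solution for $a$, so $v_{a_n}\to v_a$ uniformly.

To prove stability, put $W=a-f_s(v_a)$ and
\begin{equation}\label{p}
p=F(v_a)-Wv_a=v_af_s(v_a)-f(v_a).
\end{equation}
By \eqref{A3}, $p>0$ in $D$, while $1-W\omega=1$ on $\partial D$. So \eqref{obs} provides $M,\lambda>0$ such that $\psi=Mv_a+\omega=\cG(MF(v_a)+1)$ satisfies
\[
L\psi-W\psi=Mp+1-W\omega\ge\lambda\psi\quad\text{in }D.
\]
Therefore the eigenvalue \eqref{eig} is at least $\lambda$.
\end{proof}

The positivity of $p$ also shows that $v_a$ is nondegenerate.

\begin{lemma}\label{Lnondeg}
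Let $a>\lambda_1$ and $W=a-f_s(v_a)$. Then $W\cG-I$ is invertible on $\cX$.
\end{lemma}

\begin{proof}
By the Fredholm alternative it is enough to prove injectivity. Let $\rho=W\cG\rho$ and $y=\cG\rho$. Take $c=0$ and $K\ge\norm{v_a}$, so that $W+m\ge0$ and $N(v_a)\ge0$. By \eqref{shift}, $y=\cG_m((W+m)y)$, whence $|y|\le\cG_m((W+m)|y|)$. Pairing with $N(v_a)$ and using $\cG_mN(v_a)=v_a$, we find
\[
\ip{N(v_a)}{|y|}\le\ip{(W+m)v_a}{|y|}.
\]
By \eqref{p} this says that $\ip p{|y|}\le0$. Hence $y=0$ and $\rho=Wy=0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{T2}}]
Extend $f$ and $h$ to $s<0$ by their tangent lines at $s=0$, and define the $\cC^1$ map
\[
\Phi:\RR\times\cX\to\cX,\qquad\Phi(c,\rho)=F_c(\cG\rho)-\rho.
\]
If $\Phi(c,\rho)=0$ and $\rho\in\cO$, then $\cG\rho$ solves \eqref{P}. Conversely, if $u$ solves \eqref{P}, then $\Phi(c,F_c(u))=0$, and $u\le v_a$ by \eqref{below}. Fix $K\ge\norm{v_a}$.

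\smallskip
(i) and (ii). The map $\Phi$ vanishes at $(0,F(v_a))$, where $\Phi_\rho=W\cG-I$ is invertible by Lemma~\ref{Lnondeg}. By the implicit function theorem, the zeros of $\Phi$ near this point form a $\cC^1$ curve $(c,\rho_1(c))$. We have $\rho_1(0)=F(v_a)\in\cO$, because $v_a\ge\varepsilon\varphi_1=\varepsilon\lambda_1\cG\varphi_1$ for some $\varepsilon>0$. Since $\cO$ is open, $\cG\rho_1(c)$ solves \eqref{P} for all small $c>0$. Thus
\[
c_\circ\coloneqq\sup\{c>0:\ \eqref{P}\text{ has a solution}\}
\]
is positive. It is finite, since \eqref{test} yields
\begin{equation}\label{cbound}
c_\circ\,\ip{h_K}{\varphi_1}\le(a-\lambda_1)\ip{v_a}{\varphi_1}.
\end{equation}
This gives (ii). If $0<c<c_\circ$, there is a solution for some $c'>c$, and it is a positive subsolution for $c$. By Lemma~\ref{Liter}, $u_1=\lim\cA^nK$ is then a solution of \eqref{P} that dominates every subsolution $z\le K$, and in particular every solution. This proves (i).

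\smallskip
(iii) and (iv). Take $\delta$ from Lemma~\ref{Lanti} with $g=h(\cdot,0)$, and let $a\in(\lambda_1,\lambda_1+\delta)$. The map $\Phi$ also vanishes at $(0,0)$, where $\Phi_\rho=a\cG-I$ is invertible and $\Phi_c=-h(\cdot,0)$. So the zeros of $\Phi$ near $(0,0)$ form a $\cC^1$ curve $(c,\rho_2(c))$, with $\rho_2(0)=0$ and
\[
\lim_{c\to0}\frac{\rho_2(c)}c=(a\cG-I)^{-1}h(\cdot,0)\in\cO.
\]
As $\cO$ is an open cone, $u_2=\cG\rho_2(c)$ solves \eqref{P} for all small $c>0$. When $c\to0+$ we have $u_2\to0$, whereas $u_1\ge\cG\rho_1(c)\to v_a$. Hence $u_2\lneq u_1$ for small $c$, which is (iii).

Finally, let $u^n$ solve \eqref{P} with $c=c_n\to0+$. Since $u^n=\cG F_{c_n}(u^n)$ and $0\le u^n\le v_a$, Lemma~\ref{Lcomp} gives a subsequence converging uniformly to a nonnegative solution for $c=0$, that is, to $v_a$ or to $0$. Along it, the zeros $(c_n,F_{c_n}(u^n))$ of $\Phi$ tend to $(0,F(v_a))$ or to $(0,0)$, so they eventually lie on one of the two curves. It follows that for all small $c>0$ the only solutions are $\cG\rho_1(c)$ and $\cG\rho_2(c)$. The first of them must be $u_1$, and (iv) is proved.
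\end{proof}

\section{Proof of Theorem~\ref{T3}}\label{S4}

Throughout this section $c=0$. By definition, $u_T$ solves \eqref{para} if $w(t)=u_T(\cdot,T-t)$ satisfies
\begin{equation}\label{duh}
w(t)=P_tw(0)+\int_0^tP_{t-s}\ell(s)\,\D s,\qquad0\le t\le T,
\end{equation}
with $w(0)=u_0$ and $\ell=F(w)$. For any bounded $\ell$, equation \eqref{duh} implies that $P_{t-r}w(r)=P_tw(0)+\int_0^rP_{t-s}\ell(s)\,\D s$ for $r\le t$. Integrating the derivative of $r\mapsto e^{-m(t-r)}P_{t-r}w(r)(x)$ over $[0,t]$, we obtain, for every $m\in\RR$,
\begin{equation}\label{duhm}
w(t)=e^{-mt}P_tw(0)+\int_0^te^{-ms}P_s\bigl[\ell(t-s)+mw(t-s)\bigr]\,\D s.
\end{equation}
A potential $z=\cG\rho$ is a time independent solution of \eqref{duh} with $\ell=\rho$. Hence
\begin{equation}\label{stat}
z=e^{-mt}P_tz+\int_0^te^{-ms}P_s(\rho+mz)\,\D s.
\end{equation}
With this formula, \eqref{bump} gives a parabolic Hopf lemma.

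\begin{lemma}\label{Lphopf}
If $0\lneq g\in\cX$, then $P_1g\ge\kappa\varphi_1$ for some $\kappa>0$.
\end{lemma}

\begin{proof}
Take $\eta,M,\varepsilon$ from Lemma~\ref{Lhopf} and use \eqref{stat} with $z=\eta$, $m=-M$ and $t=1$. Since $P_s1$ decreases in $s$,
\[
e^MP_1g\ge e^MP_1\eta=\eta+\int_0^1e^{Ms}P_s(M\eta-L\eta)\,\D s\ge\varepsilon P_11\ge\varepsilon P_1\varphi_1.
\]
Finally, $P_1\varphi_1=e^{-\lambda_1}\varphi_1$, by \eqref{stat} with $z=\varphi_1$ and $m=-\lambda_1$.
\end{proof}

We now trap the parabolic solution between the elliptic iterates of Lemma~\ref{Liter}.

\begin{proof}[{\bf Proof of Theorem~\ref{T3}}]
Take $K\ge\norm{u_0}$ and $m,N,\cA$ as in Section~\ref{S3}. Note that $0\le N\le mK$ on $\bar D\times[0,K]$.

\smallskip
{\bf Step 1.} By \eqref{duhm}, the function $w(t)=u_T(\cdot,T-t)$ solves
\begin{equation}\label{mild}
w(t)=e^{-mt}P_tw(0)+\int_0^te^{-ms}P_sN(w(t-s))\,\D s.
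\end{equation}
As $N$ is locally Lipschitz in $s$, Gronwall's inequality shows that a bounded nonnegative solution of \eqref{mild} is determined by $w(0)$. So all the $u_T$ come from one function $w$ on $[0,\infty)$, and $u_T(\cdot,0)=w(T)$.

Suppose that $z$ is a subsolution and $z\le w(0)\le K$. By \eqref{stat} and the monotonicity of $N$, the right side of \eqref{mild} preserves the class of Borel functions lying between $z$ and $K$ at all times. The Picard iterates started in this class converge to $w$, so $z\le w(t)\le K$ for all $t$.

The choice $z=0$ gives $0\le w\le K$. Then \eqref{mild} and Lemma~\ref{Lphopf} give $w(1)\ge e^{-m}P_1u_0\ge\varepsilon\varphi_1$ for all small $\varepsilon>0$. We replace $w$ by $w(1+\cdot)$, which also solves \eqref{mild}. Then $z\le w(t)\le K$ for all $t$, where $z$ is a subsolution $\varepsilon\varphi_1$ if $a>\lambda_1$, and $z=0$ otherwise. Put $v=v_a$ in the first case and $v=0$ in the second. By the proof of Theorem~\ref{T1}, $v$ is the only nonnegative solution above $z$. So both $\cA^nz$ and $\cA^nK$ converge uniformly to $v$.

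\smallskip
{\bf Step 2.} Let $y\in\cX$ with $0\le y\le K$. By \eqref{mild},
\[
w(t)-\cA y=e^{-mt}P_tw(0)-\int_t^\infty e^{-ms}P_sN(y)\,\D s+\int_0^te^{-ms}P_s\bigl[N(w(t-s))-N(y)\bigr]\,\D s.
\]
Both $e^{-mt}P_tw(0)$ and the integral over $(t,\infty)$ take values in $[0,Ke^{-mt}]$. On $[0,K]$ the function $N$ is increasing in $s$, with a Lipschitz constant $\Lambda$. Hence the positive and negative parts satisfy
\[
\norm{(w(t)-\cA y)^\pm}\le Ke^{-mt}+\Lambda\int_0^te^{-ms}\norm{(w(t-s)-y)^\pm}\,\D s.
\]
By dominated convergence, if $\norm{(w(t)-y)^\pm}\to0$ as $t\to\infty$, then $\norm{(w(t)-\cA y)^\pm}\to0$ for the same sign. We start from $(w-K)^+=0$ and $(w-z)^-=0$ and apply this $n$ times, to obtain
\[
\limsup_{t\to\infty}\norm{w(t)-v}\le\max\bigl\{\norm{\cA^nK-v},\,\norm{\cA^nz-v}\bigr\}.
\]
Letting $n\to\infty$ finishes the proof.
\end{proof}

\end{document}
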